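# Normalizers in slices and extremal decompositions of split epimorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bourn proved that a quasi-pointed protomodular category has normalizers if and only if every monomorphism of split epimorphisms has an extremal decomposition. We characterize the latter property in every finitely complete category: it holds exactly when all slices have normalizers. We also determine when the decompositions are pullback-stable. Stability forces protomodularity when all objects have global support, and it is automatic in regular protomodular categories. For ideally exact categories, the problem reduces to normalizers in one semi-abelian category. For varieties we obtain a term condition, and we show that the stable property is decidable for finitely generated varieties.

## 1. Introduction

All categories are finitely complete. A *point* is a split epimorphism with a chosen section, and a morphism of points is *cartesian* if it is a pullback square. The points over $Y$ form a pointed category $\mathrm{Pt}_Y\mathbb E$. The category $\mathbb E$ is *protomodular* if every base change $h^*:\mathrm{Pt}_Y\mathbb E\to\mathrm{Pt}_Z\mathbb E$ is conservative. It is *quasi-pointed* if it has an initial object $0$ and $0\to1$ is monic.

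An *extremal decomposition* of a monomorphism of points is a terminal factorization whose first factor is cartesian. We call $\mathbb E$ *decomposable* (¶-decomposable in [B]) if every monomorphism of points has one. It is *stably decomposable* if these decompositions are also preserved by pullback along cartesian morphisms. Normalizers are understood in the sense of [BG, B]; the definition is recalled in §2.

### Previous results

Gray [G1] introduced normalizers in pointed categories. Bourn and Gray [BG] characterized their existence in a pointed category by a lifting property of the kernel functor. Bourn [B] then proved the following.

* A decomposable category is a Mal'tsev category with normalizers, and its slices and fibres $\mathrm{Pt}_Y\mathbb E$ are decomposable [B, Cor. 2.1, Prop. 4.2, Cor. 5.1].
* A **quasi-pointed protomodular** category is decomposable if and only if it has normalizers. It is then stably decomposable [B, Thm. 6.1].

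To my knowledge, the second statement is the most general characterization previously known. (I have not seen the longer preprint mentioned in [B].) Other work on normalizers, including [G2] and the recent papers [G3, CG], concerns pointed categories. Quasi-pointedness excludes every non-pointed variety with a constant, such as unital rings.

### New results

The first theorem removes both of Bourn's hypotheses. The "only if" half of (1) is already in [B].

**Theorem A.** *Let $\mathbb E$ be any finitely complete category.*

1. *$\mathbb E$ is decomposable if and only if every slice $\mathbb E/Y$ has normalizers.*
2. *$\mathbb E$ is stably decomposable if and only if every slice has normalizers and all pullback functors between slices preserve them.*
3. *Suppose every object $Y$ admits a morphism $j:S\to Y$ with $S$ subterminal and $j^*$ conservative. Then $\mathbb E$ is decomposable if and only if $\mathbb E$ has normalizers. If $\mathbb E$ is also protomodular, the decompositions are then stable.*

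Bourn's equivalence is the case $S=0$ of (3).

An object $Z$ has *global support* if every projection $Z\times Y\to Y$ is an extremal epimorphism. A regular category has *trivial supports* if every subterminal object is terminal or strict initial. Every one-sorted variety has trivial supports. Consider the following condition.

**(R)** Base change of points along every regular monomorphism is conservative.

**Theorem B.**

1. *Every stably decomposable category satisfies* (R). *If all its objects have global support, it is protomodular.*
2. *A regular protomodular decomposable category is stably decomposable.*
3. *A regular decomposable category with trivial supports is stably decomposable if and only if it satisfies* (R).

In particular, a pointed category is stably decomposable if and only if it is protomodular and has normalizers. So in the pointed case, Bourn's protomodularity hypothesis is necessary for his stability conclusion.

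The next theorem reduces the problem to pointed categories.

**Theorem C.**

1. *If every fibre $\mathrm{Pt}_Y\mathbb E$ has normalizers, then $\mathbb E$ is a Mal'tsev category.*
2. *Let $\mathbb E$ be either pointed, or regular with trivial supports. Then $\mathbb E$ is decomposable if and only if every fibre $\mathrm{Pt}_Y\mathbb E$ has normalizers.*
3. *Let $\mathbb E$ be regular, with an initial object such that $0\to1$ is a regular epimorphism. Then $\mathbb E$ is stably decomposable if and only if the pointed category $\mathbb E/0$ is protomodular and has normalizers.*

The categories in (3) are the regular propointed categories of [MM]. They include all varieties with a constant and all ideally exact categories [J]. Together with Theorem B(2), this shows that an ideally exact category $\mathbb E$ is decomposable exactly when the semi-abelian category $\mathbb E/0$ has normalizers.

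Now let $\mathcal V$ be a finitary one-sorted variety, with the empty algebra allowed if there are no constants. Let $F_n$ be the free algebra on $x_1,y_1,\dots,x_n,y_n,z$. Call $t\in F_n$ *neutral* if substituting $y_i$ for $x_i$, for all $i$, sends it into the subalgebra $\langle z\rangle$. This is a non-pointed analogue of the ideal terms of [GU]. Let $\Sigma_n$ be the smallest subset of $F_n$ containing $z$ and every neutral element of the form
$$u(x_i,y_i,s_1,\dots,s_k),\qquad u\text{ a term},\quad 1\le i\le n,\quad s_1,\dots,s_k\in\Sigma_n .$$
Thus $\Sigma_n$ is built using one pair of variables at a time. Write $(\mathrm{Sep}_n)$ for the statement that every neutral element of $F_n$ lies in $\Sigma_n$.

By [BJ], $\mathcal V$ is protomodular if and only if there are closed terms $c_1,\dots,c_m$ and terms $\alpha_1,\dots,\alpha_m,\theta$ with
$$\alpha_j(x,x)=c_j,\qquad \theta(\alpha_1(x,y),\dots,\alpha_m(x,y),y)=x.\tag{P}$$

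**Theorem D.**

1. *$\mathcal V$ is decomposable if and only if it has a Mal'tsev term and satisfies $(\mathrm{Sep}_n)$ for all $n\ge1$.*
2. *$\mathcal V$ is stably decomposable if and only if it is decomposable, it has a term $c$ with $c(x)=c(y)$, and its nonempty algebras form a protomodular category.*
3. *Suppose $\mathcal V$ satisfies* (P) *with $m\geq1$, and its basic operations have arity at most $r$, where $r\ge1$. Then $\mathcal V$ is decomposable if and only if it satisfies the single condition $(\mathrm{Sep}_{r(m+1)})$.*
4. *It is decidable whether a finite algebra of finite signature generates a stably decomposable variety. In particular, the existence of normalizers is decidable for the semi-abelian varieties generated by such algebras.*

Section 7 shows that the passage to slices in Theorem A cannot be avoided. Normalizers in $\mathbb E$ alone do not imply decomposability, either for protomodular varieties or for pointed Mal'tsev categories. It also shows that regularity cannot be deleted from B(2) or C(3), nor the support hypothesis from C(2).

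## 2. Conventions

We use generalized elements. In regular categories, existential statements are read after passage to a regular-epimorphic cover. We use three standard facts (see [BB]):

* Protomodular categories are Mal'tsev.
* In a Mal'tsev category every relation is difunctional: $aRb$, $aRb'$ and $a'Rb'$ imply $a'Rb$.
* A left exact functor is conservative as soon as it is conservative on monomorphisms.

**Points.** We identify a point $(f,s)$ with its domain $X$ equipped with the idempotent $e=sf$. Its base is $X_0=\{x:ex=x\}$. Morphisms of points are the morphisms commuting with $e$, and subpoints are the $e$-invariant subobjects. For an object $Z$, the product $Z\times X$ is a point with idempotent $1\times e$. An inclusion of points $A\subseteq Q$ is cartesian exactly when
$$q\in Q,\ \ eq\in A\quad\Longrightarrow\quad q\in A.\tag{2.1}$$

A *competitor* for a subpoint $A\subseteq X$ is a factorization $A\to Q\xrightarrow{g}X$ of the inclusion with $A\to Q$ cartesian. In a terminal competitor, $g$ is monic [B, Lemma 1.2]. So the extremal decomposition, when it exists, is a subpoint $D(A,X)\subseteq X$ characterized by two properties:

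* it contains $A$, and the inclusion of $A$ is cartesian;
* every competitor factors through it.

For points of a slice $\mathbb E/Y$ or of a fibre $\mathrm{Pt}_Y\mathbb E$, the competitors are the same as in $\mathbb E$. Hence so is $D(A,X)$.

Let $h:X'\to X$ be cartesian. *Stability along $h$* means that $D(h^{-1}A,X')=h^{-1}D(A,X)$ for all $A$. The inclusion $h^{-1}A\subseteq h^{-1}D(A,X)$ is always cartesian. Stability therefore says that $hg$ factors through $D(A,X)$ for every competitor $g$ of $h^{-1}A$.

**Normalizers.** A subobject $U\subseteq T$ is *normal to* an equivalence relation $R$ on $T$ if, for $u\in U$ and $t\in T$, we have $uRt\iff t\in U$.

The *normalizer* of $U\subseteq T$ is terminal among the factorizations $U\rightarrowtail T'\xrightarrow{g}T$ equipped with an equivalence relation $R'$ on $T'$ to which $U$ is normal. Morphisms of such factorizations must preserve the relations. The second factor of a normalizer is monic [B, Lemma 4.1]. So a normalizer is a pair $(N,R)$ with $U\subseteq N\subseteq T$ and $U$ normal to $R$ on $N$, such that every $g$ as above carries $R'$ into $R$. We also regard $R$ as a relation on $T$.

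## 3. Proof of Theorem A

The first lemma extends an argument of [BG] and [B, §6.1] from the initial object to an arbitrary subterminal base. Its usefulness comes from the fact that the base of any subpoint $A\subseteq X$ is subterminal in $\mathbb E/X_0$.

**Lemma 1.** *Let $A\subseteq X$ be a subpoint with $A_0$ subterminal. If the underlying monomorphism $A\to X$ has a normalizer $(N,R)$, then $D(A,X)$ exists and*
$$D(A,X)=\{x\in X: ex\mathrel R x\}.\tag{3.1}$$

*Proof.* Let $D$ be the right side. It is a subpoint, since $ex\mathrel Rx$ implies $ex\in N$ and hence $ex\mathrel R ex$.

Let $A\subseteq Q\xrightarrow gX$ be a competitor, and let $R'$ be the kernel pair of $e:Q\to Q$. Take $a\in A$ and $q\in Q$. If $ea=eq$, then $q\in A$ by (2.1). If $q\in A$, then $ea=eq$ because $A_0$ is subterminal. Thus $A$ is normal to $R'$, and $g$ carries $R'$ into $R$. From $eq\mathrel{R'}q$ we obtain $egq\mathrel Rgq$. So $g$ factors through $D$.

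Taking $Q=A$ gives $A\subseteq D$. Finally, if $x\in D$ and $ex\in A$, then $x\in A$ because $A$ is normal to $R$. ∎

The next lemma is due to Bourn [B, Prop. 4.2]. We include a direct proof because we need the formula.

**Lemma 2.** *Let $U\subseteq T$, and make $T\times T$ a point by $e(t,t')=(t,t)$. If $R=D(U\times U,T\times T)$ exists, then $R$ is an equivalence relation on $N=\{t:tRt\}$, and $(N,R)$ is the normalizer of $U$.*

*Proof.* Invariance under $e$ gives $aRb\Rightarrow aRa$. For $u\in U$, (2.1) gives $uRt\iff t\in U$.

Put $Q=\{(a,b,c):aRb,\ aRc\}$, with $e(a,b,c)=(a,b,b)$. By the preceding sentence, the map $U\times U\to Q$ given by $(u,v)\mapsto(u,u,v)$ is cartesian. Following it by $(a,b,c)\mapsto(b,c)$ gives a competitor. Hence $aRb$ and $aRc$ imply $bRc$, so $R$ is symmetric and transitive.

Finally, any $(T',R',g)$ as in the definition of a normalizer gives a competitor $U\times U\to R'\to T\times T$. So $g$ carries $R'$ into $R$. ∎

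**Lemma 3.** *Let $K\subseteq A\subseteq X$ be subpoints. Suppose $K\subseteq A$ is cartesian and base change along $K_0\to A_0$ is conservative. If $D(K,X)$ exists, then $D(A,X)$ exists and equals it.*

*Proof.* Put $D=D(K,X)$. Every competitor for $A$ restricts to one for $K$, and so factors through $D$. In particular $A\subseteq D$.

The point $A^+=\{x\in D:ex\in A\}$ contains $A$ and has base $A_0$. The restrictions of $A$ and $A^+$ to $K_0$ both equal $K$. Hence $A=A^+$, which says that $A\subseteq D$ is cartesian. ∎

**Proof of A(1).** If $\mathbb E$ is decomposable, so are its slices, and Lemma 2 applies to them.

Conversely, regard a subpoint $A\subseteq X$ as a subpoint in $\mathbb E/X_0$, using $e:X\to X_0$ as structure map. Its base $A_0\rightarrowtail X_0$ is subterminal in that slice. Lemma 1 gives $D(A,X)$.

**Proof of A(2).** Suppose $\mathbb E$ is stably decomposable. Let $U\subseteq T$ lie over $Y$, and let $Z\to Y$ be a morphism. By Lemma 2, the normalizer in $\mathbb E/Y$ is given by $D(U\times_YU,T\times_YT)$. Stability along the cartesian morphism
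$$Z\times_Y(T\times_YT)\to T\times_YT$$
says that pullback to $\mathbb E/Z$ preserves this normalizer.

Conversely, let $h:X'\to X$ be cartesian. Then $h^{-1}A\subseteq X'$ is the image of $A\subseteq X$ under the pullback functor $\mathbb E/X_0\to\mathbb E/X'_0$. This functor preserves normalizers and finite limits, so it preserves (3.1).

**Proof of A(3).** Necessity is Lemma 2. Suppose $\mathbb E$ has normalizers, and let $A\subseteq X$. Choose $S\to A_0$ as in the hypothesis; it is monic because $S$ is subterminal. Put $K=\{a\in A:ea\in S\}$. Lemma 1 gives $D(K,X)$, and Lemma 3 gives $D(A,X)$.

Now suppose $\mathbb E$ is also protomodular. Let $h:X'\to X$ be cartesian and put $A'=h^{-1}A$. Choose $S\to A'_0$ with $S$ subterminal. The composite $S\to A_0$ is also monic. Let $K'\subseteq A'$ and $K\subseteq A$ be the restrictions to $S$. Since $A'\to A$ is cartesian, it induces $K'\cong K$.

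A competitor $A'\to Q\xrightarrow gX'$ therefore gives a competitor $K\to Q\xrightarrow{hg}X$. So $hg$ factors through $D(K,X)$, which equals $D(A,X)$ by Lemma 3. ∎

## 4. Proof of Theorem B

**Proof of B(1).** Let $j:J\to Y$ be the equalizer of $\alpha,\beta:Y\to Z$. Let $A\subseteq X$ be points with the same base $Y$, and suppose $j^*A=j^*X$. We must show that $A=X$.

Since $A_0=X_0$, condition (2.1) gives $D(A,X)=A$. Consider the cartesian monomorphisms
$$\gamma_\alpha,\gamma_\beta:X\to Z\times X,\qquad \gamma_\alpha(x)=(\alpha ex,x),\quad\gamma_\beta(x)=(\beta ex,x).$$
We claim that
$$D(\gamma_\alpha A,\,Z\times X)=Z\times A.\tag{4.1}$$
The inclusion $\gamma_\alpha A\subseteq Z\times A$ is cartesian. Any competitor for $\gamma_\alpha A$, followed by the projection to $X$, is a competitor for $A$. That composite factors through $D(A,X)=A$, which proves (4.1).

Now pull (4.1) back along $\gamma_\beta$. We have
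$$\gamma_\beta^{-1}(\gamma_\alpha A)=\{a\in A:\alpha ea=\beta ea\}=j^*A,\qquad \gamma_\beta^{-1}(Z\times A)=A.$$
So stability gives $D(j^*A,X)=A$. But $j^*A=j^*X\subseteq X$ is cartesian, so $D(j^*A,X)=X$. This proves (R).

Any $h:Z\to Y$ factors as its graph $Z\to Z\times Y$, a regular monomorphism, followed by the projection $\pi:Z\times Y\to Y$. If $Z$ has global support, then $\pi^*$ is conservative. Indeed, if $A\subseteq X$ and $Z\times A=Z\times X$, the extremal epimorphism $Z\times X\to X$ factors through $A$, so $A=X$. Hence (R) implies protomodularity when all objects have global support. ∎

For the other parts we need a standard property of images in regular Mal'tsev categories.

**Lemma 4.** *In a regular Mal'tsev category, let $c:A'\to Q$ and $g:Q\to X$ be morphisms of points, with $c$ cartesian. Let $A$ and $W$ be the images of $gc$ and $g$. Then $A\subseteq W$ is cartesian.*

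*Proof.* Let $w\in W$ with $ew\in A$. After passing to a cover, write $w=gq$ and $ew=gca$. Replacing $a$ by $ea$, we may assume $a\in A'_0$.

The image of $(e,g):Q\to Q_0\times W$ contains $(eq,w)$, $(eq,ew)$ and $(ca,ew)$. By difunctionality it contains $(ca,w)$. After a further cover, $w=gq'$ with $eq'=ca$. Since $c$ is cartesian, $q'$ factors through $c$. Thus $w\in A$. ∎

**Proof of B(2) and B(3).** Let $\mathbb E$ be regular and decomposable, hence Mal'tsev. We first establish stability in two cases.

*(i) Cartesian regular epimorphisms.* Let $h:X'\to X$ be one. The image of $h^{-1}A$ under $h$ is $A$. If $g$ is a competitor for $h^{-1}A$, Lemma 4 shows that the image of $hg$ is a competitor for $A$. Hence $hg$ factors through $D(A,X)$.

*(ii) Cartesian monomorphisms $X'\subseteq X$ such that base change along every pullback of $X'_0\to X_0$ is conservative.* Put $K=A\cap X'$. The inclusion $K\subseteq A$ satisfies the hypotheses of Lemma 3. Therefore
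$$D(K,X')=X'\cap D(K,X)=X'\cap D(A,X),$$
where the first equality is immediate from the characterization of $D$.

Every cartesian morphism is a cartesian regular epimorphism followed by a cartesian monomorphism: factor the map of bases and pull back. So (i) and (ii) prove B(2).

In B(3), necessity is B(1). Assume (R), let $h:X'\to X$ be cartesian, and put $Z=X'_0$. If the support of $Z$ is strict initial, then so is $X'$. It then has no proper subobjects, and there is nothing to prove. Otherwise $Z\to1$ is a regular epimorphism, and we factor $h$ as
$$X'\xrightarrow{(e,h)}Z\times X\longrightarrow X.$$
The first map is cartesian over the graph $Z\to Z\times X_0$. All pullbacks of this graph are regular monomorphisms, so (ii) applies. Case (i) applies to the second map. ∎

## 5. Proof of Theorem C

**Proof of C(1).** First let $R$ be a reflexive relation on an object $T$ of a pointed category with normalizers, and put $U=\{t:0Rt\}$. We claim that
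$$tRt'\quad\Longrightarrow\quad(t\in U\iff t'\in U).\tag{5.1}$$
The map $U\to R$, $t\mapsto(0,t)$, is the kernel of the first projection. It is therefore normal to the kernel pair $R'$ of that projection. The second projection $R\to T$ extends the inclusion of $U$, so it carries $R'$ into the relation $R_U$ of the normalizer of $U$. If $tRt'$, then $(t,t)\mathrel{R'}(t,t')$, and so $t\mathrel{R_U}t'$. Since $U$ is normal to $R_U$, (5.1) follows.

Now let $R$ be a reflexive relation on $Y$ in $\mathbb E$. Regard $Y\times Y$ as an object of $\mathrm{Pt}_Y\mathbb E$ through the first projection and the diagonal. Applying (5.1) to the relation $Y\times R$ on this object gives
$$bRc\quad\Longrightarrow\quad(aRb\iff aRc)$$
for all $a,b,c\in Y$. So $R$ is transitive, and taking $a=c$ shows that it is symmetric. ∎

The following descent lemma gives the other two parts.

**Lemma 5.** *Let $\mathbb E$ be a Mal'tsev category that is regular or pointed. Let $A\subseteq X$ be a subpoint and $z:Z\to A_0$ a morphism. Suppose that $Z$ has global support, $z^*$ is conservative, and $\mathrm{Pt}_Z\mathbb E$ has normalizers. Then $D(A,X)$ exists.*

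*Proof.* Regard $Z\times X$ as an object of $\mathrm{Pt}_Z\mathbb E$ through the first projection and the section $(1,z)$. The idempotent $1\times e$ makes it a point in that category. Consider its subpoint
$$K=z^*A=\{(b,a)\in Z\times A:ea=zb\}.$$
The base of $K$ is the zero object of $\mathrm{Pt}_Z\mathbb E$. By Lemma 1, $W=D(K,Z\times X)$ exists.

The inclusion $K\subseteq Z\times A$ is cartesian. Hence every competitor $g:Q\to X$ for $A$ gives a competitor $Z\times g$ for $K$, and
$$Z\times g\ \text{ factors through }W.\tag{5.2}$$
In particular $Z\times A\subseteq W$.

Let $(b,x)\in W$ and $b'\in Z$. Both $(b,zb)$ and $(b',zb)$ lie in $W$, so difunctionality gives $(b',x)\in W$. It follows that $W=Z\times D$ for a subpoint $D\subseteq X$. In the regular case, take $D$ to be the image of $W\to X$. In the pointed case, take $D=\{x:(0,x)\in W\}$.

Since $Z$ has global support, (5.2) shows that every competitor for $A$ factors through $D$. In particular $A\subseteq D$. Put $A^+=\{x\in D:ex\in A\}$. Since $K\subseteq W$ is cartesian,
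$$z^*A^+=\{(b,x)\in W:ex=zb\}=K=z^*A.$$
Thus $A^+=A$, and $D=D(A,X)$. ∎

**Proof of C(2).** Necessity is Lemma 2 applied in the fibres. Conversely, suppose the fibres have normalizers. Then $\mathbb E$ is Mal'tsev by C(1).

Let $A\subseteq X$. If $A_0$ has global support, apply Lemma 5 with $z=1_{A_0}$. Otherwise $A_0$ is strict initial, so $e^{-1}(A_0)\to A_0$ is invertible. Then $A\subseteq X$ is cartesian and $D(A,X)=X$.

**Proof of C(3).** Every object has global support, since it receives a morphism from $0$. If $\mathbb E$ is stably decomposable, it is protomodular by B(1). Hence $\mathbb E/0$ is protomodular, and it has normalizers by A(1).

Conversely, the functor $0\times-:\mathbb E\to\mathbb E/0$ is left exact and conservative. So if $\mathbb E/0$ is protomodular, $\mathbb E$ is too. Since $\mathrm{Pt}_0\mathbb E=\mathbb E/0$, Lemma 5 applies to every $A\subseteq X$ with $Z=0$. Stability follows from B(2). ∎

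## 6. Proof of Theorem D

**Proof of D(1).** Suppose $\mathcal V$ is decomposable. It is then Mal'tsev. Make $F_n$ a point by setting $ex_i=ey_i=y_i$ and $ez=z$. The neutral elements form the subalgebra $e^{-1}\langle z\rangle$. It follows that $\Sigma_n$ is a subalgebra, and hence a subpoint with base $\langle z\rangle$.

Consider the subpoint $W_i=\langle\Sigma_n,x_i,y_i\rangle$. If $w\in W_i$ and $ew\in\Sigma_n$, then $w$ is neutral, so $w\in\Sigma_n$ by the definition of $\Sigma_n$. Thus each $W_i$ is a competitor for $\Sigma_n$. Together they generate $F_n$, so $D(\Sigma_n,F_n)=F_n$. By (2.1), this gives $(\mathrm{Sep}_n)$.

Conversely, let $p$ be a Mal'tsev term and $A\subseteq X$ a subpoint. Let $N$ be the set-theoretic union of all subpoints $W\subseteq X$ such that $A\subseteq W$ is cartesian. The set $N$ is $e$-invariant, and every competitor lands in it by Lemma 4.

*Claim. Assume $(\mathrm{Sep}_n)$. If $w_1,\dots,w_n\in N$, $w\in\langle w_1,\dots,w_n\rangle$ and $ew\in A$, then $w\in A$.*

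Write $w=t(w_1,\dots,w_n)$. Choose subpoints $W_i\ni w_i$ with $A\subseteq W_i$ cartesian. Define $\phi:F_n\to X$ by
$$x_i\mapsto w_i,\qquad y_i\mapsto ew_i,\qquad z\mapsto ew.$$
This homomorphism commutes with $e$. We show by induction that $\phi(\Sigma_n)\subseteq A$.

We have $\phi z\in A$. Suppose $s=u(x_i,y_i,s_1,\dots,s_k)$ is neutral and all $\phi s_j\in A$. Then $\phi s\in W_i$, and $e\phi s=\phi es\in\phi\langle z\rangle\subseteq A$. So $\phi s\in A$ by (2.1).

The element $p(t(\bar x),t(\bar y),z)$ is neutral, and so lies in $\Sigma_n$. Its image under $\phi$ is $p(w,ew,ew)=w$. This proves the claim.

If $(\mathrm{Sep}_n)$ holds for all $n$, the claim shows that $A\subseteq\langle N\rangle$ is cartesian. Hence $D(A,X)=\langle N\rangle$. ∎

The proof shows that it suffices to test the elements $p(t(\bar x),t(\bar y),z)$. In groups these are $s=t(\bar x)t(\bar y)^{-1}z$. Prefixing a letter to the word $t$ replaces $s$ by $x_i^{\pm1}sz^{-1}y_i^{\mp1}z$, so they all lie in $\Sigma_n$.

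**Proof of D(2).** By B(3), it suffices to identify (R).

Suppose there is no term with $c(x)=c(y)$. Then the two maps $F(x)\rightrightarrows F(x,y)$ between free algebras, sending $x$ to $x$ and to $y$, have empty equalizer. Condition (R) would make every point over $F(x)$ trivial, including $F(x,y)\to F(x)$. This forces the identity $x=y$, so that $c(x)=x$ is such a term after all. Hence (R) requires such a term.

Suppose such a term exists. Then the nonempty algebras form a variety $\mathcal V^+$ with a constant, closed under finite limits in $\mathcal V$. So (R) holds in $\mathcal V$ exactly when it holds in $\mathcal V^+$. All objects of $\mathcal V^+$ have global support, so there (R) is equivalent to protomodularity by the proof of B(1). ∎

**Proof of D(3).** Necessity is D(1). Assume $(\mathrm{Sep}_{r(m+1)})$, and let $A\subseteq X$. By protomodularity and Lemma 3, we may replace $A$ by its restriction to the subalgebra $\langle\varnothing\rangle$ generated by the constants. So assume $A_0=\langle\varnothing\rangle$.

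Let $N$ be as in the proof of D(1). It is enough to show that $N$ is a subalgebra, since it then equals $D(A,X)$. Take $w_1,\dots,w_r\in N$ and put
$$Y=\langle ew_1,\dots,ew_r\rangle,\qquad W=\{x\in X: ex\in Y\text{ and }\alpha_j(x,ex)\in A\text{ for all }j\}.$$
For every $x\in X$ we have
$$e\alpha_j(x,ex)=\alpha_j(ex,ex)=c_j\in A.\tag{6.1}$$
The set $W$ contains $A$, because $A_0\subseteq Y$. It is $e$-invariant by (6.1). It contains each $w_i$, by (6.1) and (2.1) applied in a competitor containing $w_i$.

We show that $W$ is a subalgebra. Let $v=\omega(v_1,\dots,v_k)$, where $\omega$ is a basic operation and $v_1,\dots,v_k\in W$. Then $ev\in Y$. By (P), both $v$ and $ev$ lie in the subalgebra generated by the elements $ew_i$ and $\alpha_j(v_l,ev_l)$. These are at most $r+rm$ elements of $N$. The claim and (6.1) give $\alpha_j(v,ev)\in A$ for all $j$, so $v\in W$.

Finally, if $x\in W$ and $ex\in A$, then $x\in A$ by (P). So $A\subseteq W$ is cartesian, and $\langle w_1,\dots,w_r\rangle\subseteq W\subseteq N$. Thus $N$ is closed under all basic operations. ∎

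**Proof of D(4).** The finitely generated free algebras of the variety are finite and computable.

First test for a term with $c(x)=c(y)$. If there is none, the answer is negative. Otherwise name this constant and pass to $\mathcal V^+$. This does not affect decomposability, since $D(\varnothing,X)=X$.

Next, (P) holds exactly when, in $F(x,y)$, the element $x$ lies in the subalgebra generated by $y$ and all those $\alpha$ for which $\alpha(y,y)$ equals a closed term. This is a finite test. If it fails, the answer is negative. If it succeeds, it supplies $m\geq1$.

Finally, put $n=r(m+1)$ and compute $\Sigma_n$. Start with $\Sigma=\{z\}$, and repeatedly adjoin the neutral elements of the subalgebras $\langle\Sigma,x_i,y_i\rangle$ until nothing changes. By D(2) and D(3), the answer is positive exactly when all neutral elements are obtained. For a semi-abelian variety, this is equivalent to having normalizers by A(3). ∎

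## 7. Examples and counterexamples

### 7.1. A protomodular variety with normalizers that is not decomposable

Let $T$ be the non-associative $\mathbb F_2$-algebra with basis $u,a,b,c$, where $ab=c$, $cu=c$, and all other products of basis elements vanish. The subalgebra $U=\langle u\rangle$ is an ideal of $\langle u,a\rangle$ and of $\langle u,b\rangle$. These two subalgebras generate $T$, but $U$ is not an ideal of $T$. So $U\subseteq T$ has no normalizer.

Let $\mathbb E$ be the variety of *unital* non-associative $\mathbb F_2$-algebras. A congruence having a subalgebra as a class identifies $0$ and $1$, and so is total. Thus every subalgebra $V$ has the normalizer $(V,V\times V)$.

Taking augmentation ideals identifies $\mathbb E/\mathbb F_2$ with the category of non-unital algebras. This slice lacks normalizers, so $\mathbb E$ is not decomposable.

### 7.2. A pointed Mal'tsev category with normalizers that is not decomposable

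Define a category $\mathcal B$ as follows. An object is a pair $(B,M)$, where $B$ is a finite Boolean ring, possibly zero, and $M$ is a unital $B$-module with a $B$-bilinear multiplication. A morphism is a pair $(\phi,\psi)$ of additive and multiplicative maps with $\psi(bm)=\phi(b)\psi(m)$. We do not require $\phi$ to preserve the unit.

The pair $(0,0)$ is a zero object. To compute a finite limit, take the componentwise limit $(L,M)$ and replace it by $(L,1_LM)$. Products and kernel pairs need no correction, so the monomorphisms are the componentwise injections. A reflexive relation consists of two reflexive additive relations, which are equivalence relations. Hence $\mathcal B$ is Mal'tsev.

Let $(C,V)\subseteq(B,M)$, and write $\varepsilon=1_C$. Put
$$N=\bigl(\{b:\varepsilon b\in C\},\ \{m:\varepsilon m\in V\}\bigr).$$
Then $C$ is an ideal of the first component. Let $R$ be congruence modulo $C$ on the first component and the total relation on the second. By the description of limits, the zero class of $R$ is $(C,V)$.

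Suppose $(C,V)$ is also the zero class of an equivalence relation $R'$ on some $(B',M')$. The first component of $R'$ is congruence modulo the ideal $C$. Its second component contains $(0,\varepsilon)(m,m)=(0,\varepsilon m)$ for all $m$, so $\varepsilon M'\subseteq V$. Hence any morphism $(B',M')\to(B,M)$ extending the inclusion lands in $N$ and carries $R'$ into $R$. So $(N,R)$ is the normalizer.

Now take $U\subseteq T$ from §7.1, and consider $(\mathbb F_2,U)\subseteq(\mathbb F_2,T)$ in the slice over $(\mathbb F_2,0)$. The intermediate subobjects correspond to the intermediate subalgebras, and normality means that $U$ is an ideal. This monomorphism has no normalizer, so $\mathcal B$ is not decomposable.

### 7.3. A pointed decomposable category that is not protomodular

Let $\mathcal B_0\subseteq\mathcal B$ be the full subcategory of pairs whose second component has zero multiplication. The split epimorphism $(\mathbb F_2,\mathbb F_2)\to(\mathbb F_2,0)$ has zero kernel, so $\mathcal B_0$ is not protomodular.

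Let $(C,V)\subseteq(B,M)$ be a subpoint. Put $\varepsilon=1_C$, $I=C\cap\ker e$ and $K=V\cap\ker e$. By the description of limits, an inclusion of $(C,V)$ into a point is cartesian exactly when all elements $b,m$ of that point satisfy $b-eb\in I$ and $\varepsilon(m-em)\in K$. Define
$$\bar B=\{b\in B:b-eb\in I,\ (eb)I\subseteq I,\ (eb)K\subseteq K\},$$
$$\bar M=\{m\in M:\varepsilon(m-em)\in K,\ I(em)\subseteq K\}.$$
Writing $b=(b-eb)+eb$ and $m=(m-em)+em$ and expanding products shows that $\bar B$ is a subring and $\bar M$ is a $\bar B$-submodule. Both are $e$-invariant.

In any competitor, the sets $(eb)I$, $(eb)K$ and $I(em)$ are killed by $e$, and the last two are fixed by multiplication by $\varepsilon$. They therefore lie in $I$, $K$ and $K$ respectively. So every competitor factors through the subpoint $(\bar B,1_{\bar B}\bar M)$, which is itself a competitor.

Thus $\mathcal B_0$ is decomposable. By B(1), it is not stably decomposable.

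### 7.4. The hypotheses on regularity and supports

Let $\mathcal L$ be either the category of unital rings or the ordered set $\{0<1\}$. Both are protomodular. Both have a strict terminal object $\top$ and a distinct initial object $\bot$.

An object of $\mathbb E_{\mathcal L}$ is a pair $(M,L)\in\mathbf{Ab}\times\mathcal L$, together with an associative ring multiplication on $M$ when $L$ is terminal. No unit is required. Morphisms must preserve the multiplication whenever the domain has one.

Finite limits are componentwise, and the forgetful functor to $\mathbf{Ab}\times\mathcal L$ is conservative. So $\mathbb E_{\mathcal L}$ is protomodular. Its initial object is $(0,\bot)$.

Let $V$ be a subring of a ring $M$ that is not an ideal. The normalizer of $(V,\top)\subseteq(M,\top)$ is the idealizer of $V$, which is proper. Pullback to the slice over $(0,\bot)$ forgets the multiplication and makes this inclusion normal. The normalizer is therefore not preserved. By A(2), $\mathbb E_{\mathcal L}$ is not stably decomposable.

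*Take $\mathcal L$ to be unital rings.* Then $\mathbb E_{\mathcal L}$ is decomposable. Indeed, for a subpoint $A\subseteq X$, the second components are either both terminal or both non-terminal. The competitors are those of the category of non-unital rings in the first case, and those of $\mathbf{Ab}\times\mathcal L$ in the second. Both categories of rings are decomposable [B, §2.2], and in $\mathbf{Ab}$ one has $D(A,X)=A+X_0$.

Moreover, the initial object has global support, since the relevant projections are componentwise surjective. The slice over it is protomodular and has normalizers. So B(2) fails without regularity. So does C(3), with its hypothesis on $0\to1$ read as global support.

*Take $\mathcal L=\{0<1\}$.* Then $\mathbb E_{\mathcal L}$ is a two-sorted variety: the second sort satisfies $l=l'$, and multiplication is an operation $L\times M\times M\to M$. It is thus exact and protomodular. By B(2), it cannot be decomposable.

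However, each of its fibres of points is a fibre of points of abelian groups or of non-unital rings, and so has normalizers. The support hypothesis therefore cannot be deleted from C(2).
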